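\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{crit}[thm]{Criterion}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ff}{\mathfrak f}
\newcommand{\ts}{\mathrm{Sup}}

\begin{document}

\title{Mellin periods, transfinite diameter and division with remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Brown's theorem on small linear forms in Mellin periods, and of his irrationality criterion in terms of transfinite diameter. Division with remainder takes the place of Minkowski's theorem, and Gaussian elimination takes the place of the Heine--Andr\'eief multiple integral. The proof occupies less than a page and gives an explicit bound in every rank. We also reprove, with slightly better constants, Brown's bounds for two transfinite diameters attached to $\mathcal M_{0,5}$, using one explicit family of polynomials.
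\end{abstract}

\maketitle

\section{Introduction}

A family of integrals can prove that a number is irrational even when none of its members is a good enough approximation. Zudilin showed this for one-parameter families by means of Hankel determinants \cite{Zud}. Such determinants are also behind Fauzan's recent proof of the irrationality of $\zeta(5)$ and the work which followed it (see \cite{FLSZ, Dav}). For families with any number of parameters, Brown \cite{Bro} used the geometry of numbers to obtain small non-zero \emph{linear} forms in periods, whose size is governed by a generalised transfinite diameter. The aim of this note is to prove his theorem by linear algebra and the Euclidean algorithm.

\subsection{Mellin periods and determinants} \label{sect:setup}
The integrals in question are
\[ I(n_1,\ldots,n_r)=\int_\sigma f_1^{n_1}\cdots f_r^{n_r}\,\omega \ \in\ \Q\xi_1+\cdots+\Q\xi_m\ , \]
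where the $f_i$ are regular functions and $\omega$ is a regular form on an affine variety over $\Q$, $\sigma$ is a relative chain, and $\xi_1,\ldots,\xi_m$ are fixed periods. All that we retain of the geometry is that $\sigma$ has compact support, and that there is a constant $C>0$ with
\begin{equation} \label{eqn:C}
\Big|\int_\sigma F\,\omega\Big|\ \le\ C\,\max_\sigma |F| \qquad \hbox{for all continuous } F\ .
\end{equation}
Thus $\omega$ may be any complex measure on a compact space $\sigma$.

Let $\ff_1,\ldots,\ff_N$ be continuous functions on $\sigma$. Their Gram matrix and maximal Vandermonde determinant are
\begin{equation} \label{eqn:Qt}
Q=\Big(\int_\sigma \ff_i\ff_j\,\omega\Big)_{1\le i,j\le N}\ ,\qquad t=\max_{z_1,\ldots,z_N\in\sigma}\big|\det(\ff_i(z_j))\big|\ .
\end{equation}
In the Mellin case the $\ff_i$ are polynomials in $f=(f_1,\ldots,f_r)$ with rational coefficients. Then $t$ depends on $\sigma$ only through $f(\sigma)$, and the entries of $Q$ are rational combinations of the $I(n_1,\ldots,n_r)$. Suppose that $D^\ell,D^r\in \mathrm{GL}_N(\Q)$ clear denominators, in the sense that
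\[ A=D^\ell Q D^r \quad\hbox{has entries in}\quad \Z\xi_1+\cdots+\Z\xi_m\ , \]
and put $\delta=|\det D^\ell\det D^r|$. Given a sequence of such data indexed by $n$, and positive exponents $e_n$, Brown's \emph{supremal transfinite diameter} and limiting denominator are
\[ \ts=\limsup_n\, t_n^{1/e_n}\ ,\qquad \delta_\infty=\limsup_n\, \delta_n^{1/e_n}\ . \]

\subsection{Contents and results}

\begin{thm} \label{thm:main}
Let $N\geq 1$ and suppose that $Q$ is real and invertible. Then some integer combination $\lambda=n_1\xi_1+\cdots+n_m\xi_m$ $(n_i\in\Z)$ of the entries of one row of $A$ satisfies
\[ 0\ <\ |\lambda|\ \le\ C\Big(\frac{t^2\delta}{N!}\Big)^{1/N}\ <\ \frac{eC}{N}\,(t^2\delta)^{1/N}\ . \]
\end{thm}

For $N\ge eC$ this gives $0<|\lambda|<(t^2\delta)^{1/N}$, which is \cite[Theorem 7.2]{Bro}. The matrix $Q$ is real there too (see \cite[(3.1), \S7.1]{Bro}). In the next statement it may be complex.

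\begin{crit} \label{crit:main}
Consider a sequence of data as above, with $\sigma,\omega,\xi_1,\ldots,\xi_m$ fixed, $N_n\to\infty$, and $\det Q_n\neq0$ for infinitely many $n$. Assume that
\[ \hbox{(i)}\quad (t_n^2\delta_n)^{1/N_n}=o(N_n)\ ,\qquad\hbox{or}\qquad \hbox{(ii)}\quad \ts^2\,\delta_\infty<1\ , \]
where both factors in (ii) are understood to be finite. Then $\dim_\Q(\Q\xi_1+\cdots+\Q\xi_m)\ge2$. In particular, if all the $\xi_i$ lie in $\Q[\xi]$, then $\xi$ is irrational.
\end{crit}

Case (i) contains \cite[Criterion 1.3]{Bro}, whose hypothesis is $t_n^2\delta_n\to0$. Case (ii) is \cite[Criterion 1.4, Corollary 7.3]{Bro}.

Brown's proof writes $\det Q$ as an integral over $\sigma^N$ by the Heine--Andr\'eief identity, and then applies Minkowski's theorem on linear forms to $A$. The latter makes $N$ linear forms small at the same lattice point, but only one small form is wanted. For that it is enough to know that a non-singular integer matrix has determinant at least $1$ in absolute value: as long as our linear forms are too large, this fact provides a division with non-zero remainder. The multiple integral can be avoided as well, by choosing the points $z_j$ one at a time.

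\subsection{Intuitive example}
Write $\zeta=\zeta(2)$. Take $\omega=\frac{dx\,dy}{1-xy}$ on the unit square, $\ff_1=1$ and $\ff_2=x(1-y)$. Doubling the second row of $Q$ gives
\[ A=\begin{pmatrix}\zeta&2-\zeta\\ 4-2\zeta&2\zeta-3\end{pmatrix}\ ,\qquad \det A=5\zeta-8=0.224\ldots \]
The product of the diagonal entries is $0.476\ldots$, which exceeds $\det A$. So the rows cannot both consist of integer multiples of their diagonal entries. Division in the second row leaves the remainder $(4-2\zeta)-2(2\zeta-3)=2(5-3\zeta)$, and we recognise Ap\'ery's first approximation $5/3$ to $\zeta(2)$.

\subsection{Plan and comments}
Theorem \ref{thm:main} and Criterion \ref{crit:main} are proved in \S\S\ref{sect:quadratic}--\ref{sect:linear}, which quote no other results. The origins of the two steps are discussed in \S\ref{sect:comments}.

In \S\ref{sect:example} we turn to Brown's application to $\zeta(2)$. His estimates for $\ts^2$ are $0.023$ for a two-parameter family and $0.003488\ldots$ for the five-parameter family. They rest on a theory of transfinite diameter for tensor products and direct sums, on the known transfinite diameter of a triangle, and on an inclusion read from a figure. We obtain $0.0225$ and $0.0032$ by a change of basis. That general theory is neither used nor reproved here.

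\section{Quadratic forms and Vandermonde determinants} \label{sect:quadratic}

\begin{lem} \label{lem:gram}
For any continuous functions $\ff_1,\ldots,\ff_N:\sigma\to\C$ one has $N!\,|\det Q|\le C^N t^2$.
\end{lem}

\begin{proof}
We use induction on $N$. For $N=0$ both sides are $1$. Let $N\geq1$. We may assume that $Q$ is invertible. The function $K=\sum_{i,j}(Q^{-1})_{ij}\ff_i\ff_j$ has integral $\mathrm{tr}(Q^{-1}Q)=N$, so by \eqref{eqn:C} there is a point $z\in\sigma$ with $N\le C|K(z)|$.

Some $\ff_i$ is non-zero at $z$, say $\ff_N$. Subtracting multiples of $\ff_N$ from the other functions changes none of $\det Q$, $t$ and $K$. We may therefore assume that $\ff_1,\ldots,\ff_{N-1}$ vanish at $z$. Let $Q',t'$ be the quantities \eqref{eqn:Qt} for these $N-1$ functions. Cramer's rule, and the choice $z_N=z$, give respectively
\[ K(z)=\ff_N(z)^2\,\frac{\det Q'}{\det Q}\qquad\hbox{and}\qquad t\ge|\ff_N(z)|\,t'\ . \]
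Hence $N!\,|\det Q|\le C\,|\ff_N(z)|^2\,(N-1)!\,|\det Q'|\le C^N|\ff_N(z)|^2\,t'^2\le C^Nt^2$.
\end{proof}

\section{Small linear forms from division with remainder} \label{sect:linear}

\subsection{A Euclidean algorithm}

\begin{lem} \label{lem:euclid}
Let $A\in\mathrm{GL}_N(\R)$. There are non-zero numbers $\lambda_1,\ldots,\lambda_N$, with $\lambda_i$ an integer combination of the entries of row $i$, such that $|\lambda_1\cdots\lambda_N|\le|\det A|$.
\end{lem}

\begin{proof}
Start with any non-zero entry $\lambda_i$ of each row. If $|\lambda_1\cdots\lambda_N|>|\det A|$, then
\[ 0<|\det(A_{ij}/\lambda_i)|<1\ , \]
so some $A_{ij}/\lambda_i$ is not an integer. Let $k$ be an integer nearest to it, and replace $\lambda_i$ by $A_{ij}-k\lambda_i$. The new $\lambda_i$ is non-zero and at most half as large in absolute value. After finitely many such steps, $|\lambda_1\cdots\lambda_N|\le|\det A|$.
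\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\lambda$ be the $\lambda_i$ of least absolute value. By the two lemmas,
\[ 0<|\lambda|^N\le|\det A|=\delta\,|\det Q|\le \frac{C^Nt^2\delta}{N!}\ . \]
The last inequality of the theorem follows from $N!>(N/e)^N$.
\end{proof}

\subsection{Irrationality criterion}

\begin{proof}[Proof of Criterion \ref{crit:main}]
Condition (ii) gives $t_n^2\delta_n<1$ for large $n$, so it implies (i). If the dimension is at most $1$, then all the $\xi_i$ lie in $\Z\theta$ for some $\theta\in\C^\times$. After dividing $\omega$ and the $\xi_i$ by $\theta$, and $C$ by $|\theta|$, we may assume that the $\xi_i$ are integers. Then $Q_n$ is real, and Theorem \ref{thm:main} together with (i) produces non-zero integers tending to $0$. This is impossible.
\end{proof}

\section{Comments} \label{sect:comments}

\subsection{Earlier work}
The inequality of Lemma \ref{lem:gram} is not new. It is deduced from the Heine--Andr\'eief identity in the proof of \cite[Corollary 3.7]{Bro}. Our proof adapts the greedy selection of Dvoretzky and Rogers \cite{DR} to a form which need not be positive. See \cite{FNZ} for the relation between their method and averaging. When $Q$ is positive definite, $K$ is the Bergman function and the identity $\int K\omega=N$ is standard \cite{BBLW}.

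That a non-zero integer determinant cannot be small is the arithmetic step in \cite{Zud} and in \cite[\S7.5]{Bro}, and it is all one needs if irrationality is the only goal. In those places it yields polynomials of degree up to $N$ in the periods. Lemma \ref{lem:euclid} shows that the same fact also yields the linear forms. It gives exactly the consequence of Minkowski's theorem stated in \cite[Theorem 1.1]{Bro}, and it finds the form after at most $\lceil\log_2 R\rceil$ replacements, where $R>1$ is the initial value of $|\lambda_1\cdots\lambda_N/\det A|$.

\subsection{The factorial}
The condition $t^2\delta\to0$ does not force $(t^2\delta)^{1/N}\to0$, which is why we keep $N!$ in Theorem \ref{thm:main}. For general measures the resulting bound is optimal up to the factor $e$. Indeed, take counting measure on $N$ points, let the $\ff_i$ be their indicator functions, and let $A=Q$ be the identity matrix. Then $C=N$, $t=\delta=1$ and $|\lambda|\ge1$.

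\subsection{Non-vanishing} \label{sect:positive}
As in \cite[Theorem 7.2]{Bro}, the condition $\det Q\ne0$ is a hypothesis. It holds if $\omega$ is a positive measure and the $\ff_i$ are real and linearly independent on its support, because then $c^TQc=\int(\sum c_i\ff_i)^2\omega>0$ for every non-zero $c\in\R^N$.

\section{Main example: $\zeta(2)$ and $\mathcal M_{0,5}$} \label{sect:example}

\subsection{Two families of functions}
In dihedral coordinates on $\mathcal M_{0,5}$, the domain of integration is the pentagon
\[ \sigma=\{u\in\R_{\ge0}^5:\ u_{i-1}u_{i+1}=1-u_i\ \hbox{ for all } i\in\Z/5\Z\}\ \subset\ [0,1]^5\ . \]
It is compact and stable under cyclic shifts of the indices. The open unit square maps into $\sigma$ by
\[ u=\Big(x,\ \frac{1-x}{1-xy},\ \frac{1-y}{1-xy},\ y,\ 1-xy\Big)\ , \]
and $\omega$ is the image of the finite positive measure $\frac{dx\,dy}{1-xy}$. Put $f_1=u_2u_4$, $f_2=u_1u_3u_5$ and $p=f_1f_2$. The relations defining $\sigma$ give
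\begin{equation} \label{eqn:affine}
f_1=1-u_3\ ,\qquad f_2=u_1+u_5-1\ ,\qquad p=u_1+\cdots+u_5-3\ .
\end{equation}
Following \cite[\S9]{Bro}, consider the lists of functions and exponents
\begin{align*}
\mathcal R_n&:\quad f_1^if_2^j\quad(0\le i,j<n), & e_n&=n^2(n-1),\\
\mathcal M_n&:\quad 1,\ u_i^au_{i+1}^b\quad(i\in\Z/5\Z,\ a\ge1,\ b\ge0,\ a+b\le n), & e_n&=\tfrac56\,n(n+1)(2n+1).
\end{align*}
Denote their supremal transfinite diameters by $\ts_{\mathcal R}$ and $\ts_{\mathcal M}$. The following implies \cite[Proposition 9.3]{Bro} and the numerical bound in \cite[\S9.5.1]{Bro}.

\begin{prop} \label{prop:sup}
We have
\[ \ts_{\mathcal R}^2\le\Big(\frac{9}{256\sqrt2\,e^2}\Big)^{2/3}<0.0225\qquad\hbox{and}\qquad \ts_{\mathcal M}^2\le\frac{3}{128\,e^2}<0.0032\ . \]
\end{prop}

We use a classical device (compare \cite{Zah}). If $B$ is an invertible matrix such that all the functions $\sum_jB_{ij}\ff_j$ are bounded by $1$ on $\sigma$, then expanding their Vandermonde determinant gives
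\begin{equation} \label{eqn:basis}
t\le N!/|\det B|\ .
\end{equation}

\subsection{A triangle}
Brown encloses the image of $(f_1f_2,f_1+f_2)$ in a triangle. We use a weighted version of his idea, which can be checked by hand.

\begin{lem} \label{lem:triangle}
The functions $U=\frac19(8f_1+9f_2+40p)$ and $V=\frac{32}{3}p$ satisfy $0\le V\le U\le1$ on $\sigma$.
\end{lem}

\begin{proof}
Clearly $V\ge0$. Write $v=f_2\in[0,1]$. By \eqref{eqn:affine},
\[ (1-v)^2-f_1(1+v)^2=u_3(u_1+u_5)^2-4u_1u_3u_5=u_3(u_1-u_5)^2\ge0\ , \]
so $0\le f_1\le(\frac{1-v}{1+v})^2$. For fixed $v$ the quantities $1-U$ and $U-V$ are affine in $f_1$, so it suffices to check their signs at the two endpoints. At $f_1=0$ they equal $1-v$ and $v$. At the other endpoint, after multiplication by $9(1+v)^2$, they equal
\[ (1-v)(1-7v)^2\qquad\hbox{and}\qquad 8-63v+138v^2-47v^3\ . \]
With $w=4v-1\le3$, the last expression is $\frac1{64}(9-45w+411w^2-47w^3)\ge\frac9{64}(1-5w+30w^2)>0$.
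\end{proof}

\subsection{Polynomials on the triangle}
Let $S_k(s)=T_k(2s-1)$ be the shifted Chebyshev polynomial. It is bounded by $1$ on $[0,1]$, and its leading coefficient is $c_k=4^k/2$ for $k\geq1$, with $c_0=1$. Regarding $U,V$ as variables, define
\[ P_{k,l}(U,V)=S_l(V/U)\cdot\frac1\pi\int_0^\pi S_k(U\cos^2\phi)\cos(2l\phi)\,d\phi\qquad(0\le l\le k)\ . \]
The shape of this product is that of the classical orthogonal polynomials on a triangle \cite{Koo}. The integral imitates a known formula for Zernike polynomials (see \cite{JD}). The constant $2e$ below is the reciprocal of the transfinite diameter of the triangle \cite{Bos, BC}, but we shall not use this fact.

\begin{lem} \label{lem:poly}
Each $P_{k,l}$ is a polynomial of degree $k$, bounded by $1$ on $0\le V\le U\le1$. Let $H_{k,l}$ be its homogeneous part of degree $k$, and let $U_0,V_0$ be fixed linear forms in two variables, with determinant $\pm\Delta$, $\Delta>0$. Then the matrix of coefficients of the $k+1$ forms $H_{k,l}(U_0,V_0)$ satisfies
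\[ \log|\det|=k^2\log(2e\sqrt\Delta)+o(k^2)\ , \]
and it is invertible for every $k$.
\end{lem}

\begin{proof}
The mean of $\cos^{2j}\phi\,\cos(2l\phi)$ is $4^{-j}\binom{2j}{j-l}$, which is zero for $j<l$. So $P_{k,l}$ is a combination of the homogeneous polynomials $U^jS_l(V/U)$ with $l\le j\le k$, and
\[ H_{k,l}=c_k4^{-k}\binom{2k}{k-l}\,U^kS_l(V/U)\ . \]
Both factors defining $P_{k,l}$ are bounded by $1$ on the triangle when $U>0$, and the origin follows by continuity.

In the basis $U^{k-j}V^j$, the $H_{k,l}$ form a triangular matrix with diagonal entries $c_k4^{-k}c_l\binom{2k}{k-l}$. We have $\sum_l\log (c_k4^{-k}c_l)\sim k^2\log2$, and Stirling's formula gives
\[ \sum_{l=0}^k\log\binom{2k}{k-l}\ \sim\ -4k^2\int_0^{1/2}\big(s\log s+(1-s)\log(1-s)\big)\,ds=k^2\ . \]
Finally, a linear substitution of determinant $\pm\Delta$ acts on binary forms of degree $k$ with determinant $\pm\Delta^{k(k+1)/2}$.
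\end{proof}

\subsection{Supremal transfinite diameter}

\begin{proof}[Proof of Proposition \ref{prop:sup}]
By Lemmas \ref{lem:triangle} and \ref{lem:poly}, the functions $P_{k,l}(U,V)$ are bounded by $1$ on $\sigma$. For both lists $\log N!=o(n^3)$.

\emph{The list $\mathcal R_n$.} Call $\max(i,j)$ the level of $f_1^if_2^j$. The monomials of level $k+1$ are $p^{k+1}$ and the two blocks $\{f_s\cdot p^af_s^b:\ a+b=k\}$, for $s=1,2$. Keep the powers of $p$. For $0\le k\le n-2$, replace each block by the functions $f_sP_{k,l}(U,V)$, $0\le l\le k$.

A monomial $f_1\cdot p^af_1^bf_2^c$ with $a+b+c\le k$ has level at most $k$, unless $c=0$ and $a+b=k$. The same holds with $f_1,f_2$ exchanged. Hence, modulo monomials of level at most $k$,
\[ f_1P_{k,l}(U,V)\equiv f_1H_{k,l}\big(\tfrac89f_1+\tfrac{40}9p,\tfrac{32}3p\big)\ ,\qquad f_2P_{k,l}(U,V)\equiv f_2H_{k,l}\big(f_2+\tfrac{40}9p,\tfrac{32}3p\big)\ . \]
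The matrix $B$ of the replacement is therefore block triangular. Its non-trivial diagonal blocks are those of Lemma \ref{lem:poly}, with $\Delta=\frac{256}{27}$ and $\Delta=\frac{32}3$. Summing over $k$,
\[ \log|\det B|=\frac{n^3}3\log\frac{256\sqrt2\,e^2}{9}+o(n^3)\ . \]
The first bound follows from \eqref{eqn:basis} and $e_n\sim n^3$.

\emph{The list $\mathcal M_n$.} If a monomial contains two non-adjacent variables, the relation $u_{i-1}u_{i+1}=1-u_i$ lowers its degree. So $\mathcal M_j$ spans all polynomials of degree at most $j$ in the $u_i$, as functions on $\sigma$. Keep $1$ and the pure powers $u_i^a$. For $0\le k\le n-2$, replace the block $\{u_1u_2\cdot u_1^au_2^b:\ a+b=k\}$ by the functions $u_1u_2P_{k,l}(U,V)$, and replace its four cyclic shifts by the shifts of these functions.

Each of $u_3,u_4,u_5$ is non-adjacent to $u_1$ or to $u_2$. Modulo the span of $\mathcal M_{k+1}$, we may therefore delete these variables and the constants from \eqref{eqn:affine}, and obtain
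\[ u_1u_2P_{k,l}(U,V)\equiv u_1u_2\,H_{k,l}\big(u_1+\tfrac{40}9(u_1+u_2),\ \tfrac{32}3(u_1+u_2)\big)\ . \]
Again $B$ is block triangular, now with five blocks for each $k$, all with $\Delta=\frac{32}3$. Thus $\log|\det B|=\frac{5n^3}{3}\log(2e\sqrt{32/3})+o(n^3)$. The second bound follows from \eqref{eqn:basis} and $e_n\sim\frac53n^3$.
\end{proof}

\subsection{Denominators}
Let $d_k=\mathrm{lcm}(1,\ldots,k)$, with $d_0=1$, and let $I(a,b)=\int_\sigma f_1^af_2^b\,\omega$. The next lemma is a special case of a result of Rhin and Viola \cite{RV}. For completeness we prove it by Beukers' method \cite{Beu}.

\begin{lem} \label{lem:denominators}
For all integers $a,b\geq0$ one has $d_{\max(a,b)}^2\,I(a,b)\in\Z+\Z\,\zeta(2)$.
\end{lem}

\begin{proof}
With $F=x^b(1-x)^a$ we have
\[ I(a,b)=\frac1{a!}\int_0^1(1-y)^b\int_0^1F(x)\,\frac{\partial^a}{\partial x^a}\Big(\frac1{1-xy}\Big)\,dx\,dy\ . \]
Integrate by parts $a$ times in $x$. The boundary terms at $x=1$ vanish. Those at $x=0$ contribute
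\[ \pm\frac{F^{(k)}(0)}{k!}\int_0^1s^k(1-s)^{a-1-k}ds\int_0^1y^{a-1-k}(1-y)^b\,dy\qquad(b\le k<a)\ . \]
Both integrands are integer polynomials of degree less than $a$, so these terms lie in $d_a^{-2}\Z$. Since $F^{(a)}/a!$ is an integer polynomial of degree $b$, what remains is an integer combination of
\[ \int_0^1\!\!\int_0^1\frac{x^iy^j}{1-xy}\,dx\,dy=\sum_{k\ge1}\frac1{(k+i)(k+j)}\qquad(0\le i,j\le b)\ . \]
This sum is symmetric in $i,j$. It equals $\zeta(2)-\sum_{k\le i}k^{-2}$ if $i=j$, and $\frac1{j-i}\sum_{i<k\le j}k^{-1}$ if $i<j$. So it lies in $d_b^{-2}\Z+\Z\,\zeta(2)$.
\end{proof}

We can now complete Brown's two-dimensional proof of the following classical fact.

\begin{cor}
The number $\zeta(2)$ is irrational.
\end{cor}

\begin{proof}
Use the lists $\mathcal R_n$. The map $(x,y)\mapsto(f_1,f_2)$ has non-zero Jacobian near the origin, so the $f_1^if_2^j$ are linearly independent on the open square, and $\det Q_n\ne0$ by \S\ref{sect:positive}. By Lemma \ref{lem:denominators}, we clear denominators by multiplying row $(i,j)$ by $d_{n+\max(i,j)}^2$. The prime number theorem, in the form $\log d_k\sim k$, gives
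\[ \log\delta_n\sim2\sum_{k<n}(2k+1)(n+k)\sim\tfrac{10}3n^3\ . \]
Hence $\ts_{\mathcal R}^2\,\delta_\infty<0.0225\,e^{10/3}<0.64$, and Criterion \ref{crit:main} applies.
\end{proof}

\end{document}
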